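\documentstyle[preprint,aps]{revtex}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\tighten
\begin{document}
\draft

\title{\bf Exact asymptotics of the Haldane gap near the Uimin-Lai-Sutherland point of a spin-1 chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic gap of the isotropic spin-1 chain near the Uimin-Lai-Sutherland (ULS) point $\theta=\pi/4$, including its non-universal constants. The result is $(4\pi/\sqrt6)\exp[-c\,(\pi/4-\theta)^{-3/5}]$, with a relative error that vanishes at the transition, and $c=1.3194\ldots$ is given in closed form. The exponent $3/5$ is due to Itoi and Kato. Although the gapped chain is not integrable, $c$ can be extracted from a four-spinon form factor of the ULS model. The prefactor follows from the two-loop renormalization group and a comparison of two Bethe ansatz equations. We treat the O($N$) chain for every $N\geq2$, and the case $N=2$ reproduces the known gap of the XXZ chain. In the massless phase we obtain the crossover of the logarithmic finite-size corrections without free parameters.
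\end{abstract}

\section{Introduction}

The spin-1 chain
\begin{equation}
H(\theta)=\sum_{j=1}^{L}\left[\cos\theta\,({\bf S}_j\cdot{\bf S}_{j+1})+\sin\theta\,({\bf S}_j\cdot{\bf S}_{j+1})^2\right]
\label{Htheta}
\end{equation}
leaves the Haldane phase at $\theta=\pi/4$, where it becomes the integrable SU(3) model of Uimin, Lai and Sutherland (ULS) \cite{ULS}. Itoi and Kato \cite{IK} described the transition by the SU(3)$_1$ Wess-Zumino-Witten (WZW) model with two marginal couplings. Their one-loop renormalization group (RG) gives a gap
\begin{equation}
\Delta(\theta)\sim\exp\left[-c\,(\pi/4-\theta)^{-3/5}\right],
\label{IKgap}
\end{equation}
compatible with the numerical data of F\'ath and S\'olyom \cite{FS}. That argument fixes only the exponent. The constant $c$ contains the unknown ratio between lattice and continuum couplings, and the prefactor lies beyond one loop.

Later work supplied a general method for such exponents \cite{IM} and detailed numerical spectra on both sides of the transition \cite{GJS,LST,BB}. It was also understood that flows of this type end in a Gross-Neveu model with an enlarged symmetry \cite{enl}. Recently the two marginal couplings were estimated by fitting simulated spectra in a field \cite{LSK}. To our knowledge, neither $c$ nor the prefactor has been calculated. Constants of this kind are known for the spin-1/2 XXZ chain \cite{XXZ,Luk}, which is integrable on both sides of its transition. The chain (\ref{Htheta}) is not.

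In this paper we show that integrability at the transition point alone is enough. Let $E_j^{\mu\nu}$, $1\le\mu,\nu\le N$, be the matrix units on site $j$, and consider the O($N$) chain
\begin{equation}
H=\sum_j\left(P_{j}-\delta K_{j}\right),\qquad
P_{j}=\sum_{\mu,\nu}E_j^{\mu\nu}E_{j+1}^{\nu\mu},\quad
K_{j}=\sum_{\mu,\nu}E_j^{\mu\nu}E_{j+1}^{\mu\nu}.
\label{H}
\end{equation}
Our main result is that, for fixed $N\ge2$ and $\delta\to0^+$, the mass of the lightest particle is
\begin{equation}
m=\frac{8\pi}{N}\sin\frac{\pi}{N}\;\exp\left(-A_N\,\delta^{-\sigma}\right)\,[1+o(1)],
\qquad \sigma=\frac{N}{N+2},
\label{main}
\end{equation}
where
\begin{equation}
A_N=2\sqrt{\pi}\,\frac{\Gamma(1+\sigma)}{\Gamma(\frac12+\sigma)}
\left[\frac{\pi^{1/N}}{2}\,\Gamma\!\left(1+\frac1N\right)\right]^{2\sigma}.
\label{AN}
\end{equation}
For spin 1 in the Cartesian basis, ${\bf S}_j\cdot{\bf S}_{j+1}=P_j-K_j$ and $({\bf S}_j\cdot{\bf S}_{j+1})^2=1+K_j$. Hence $H(\theta)=H\cos\theta+{\rm const}$ with $N=3$ and $\delta=1-\tan\theta$, and the Haldane gap is
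\begin{equation}
\Delta(\theta)=\frac{4\pi}{\sqrt6}\exp\left[-c\left(\frac\pi4-\theta\right)^{-3/5}\right][1+o(1)],
\qquad
c=\frac{\pi^{9/10}\,\Gamma(\frac85)\,\Gamma(\frac43)^{6/5}}{2^{4/5}\,\Gamma(\frac{11}{10})}=1.3194\ldots
\label{spin1}
\end{equation}

These formulas are exact in the sense usual for integrable field theory. They rest on the effective theory of Ref.~\cite{IK} with its perturbative RG, on the Bethe ansatz, and on the vertex operator description of the infinite chain together with its isotropic limit. We do not claim a mathematical proof that the lattice Hamiltonian is gapped. The idea of normalizing an effective Hamiltonian by exact lattice data comes from the work of Lukyanov and of Lukyanov and Terras on the XXZ chain \cite{Luk}.

In Sec.~\ref{sec:amp} we compute the amplitude with which $K_j$ produces the symmetry-breaking marginal operator. In Sec.~\ref{sec:rg} we integrate the RG flow up to terms that vanish with $\delta$. In Sec.~\ref{sec:gap} we obtain the mass and the finite-size corrections in the massless phase. Section~\ref{sec:disc} contains checks and open problems.

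\setcounter{equation}{0}
\section{Critical theory and the lattice amplitude}
\label{sec:amp}

At $\delta=0$ the chain (\ref{H}) has velocity $v=2\pi/N$, in units of the lattice spacing. Its spinons in the representations $N$ and $\overline N$ have rapidity $\beta$, momentum $k$ and energy \cite{ULS}
\begin{equation}
\varepsilon(\beta)=v\left|\frac{dk}{d\beta}\right|=\frac{v\sin(\pi/N)}{\cosh\beta\mp\cos(\pi/N)}
\simeq 2v\sin\frac\pi N\;e^{-|\beta|}\qquad(|\beta|\to\infty).
\label{disp}
\end{equation}
The two limits $\beta\to\pm\infty$ give the two chiralities of the SU($N$)$_1$ WZW model. We normalize its traceless currents so that the smooth part of $E_j^{\mu\nu}-\delta_{\mu\nu}/N$ is $J_L^{\mu\nu}+J_R^{\mu\nu}$.

Translation invariance excludes the nontrivial primary fields. Apart from a change of $v$ by $O(\delta)$, the O($N$) symmetry then allows only the marginal Hamiltonian density \cite{IK}
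\begin{equation}
{\cal H}_{\rm int}=\frac{\pi v}{N}\left[(x+y)\,{\cal P}+(y-x)\,{\cal K}\right],\qquad
{\cal P}=\sum_{\mu,\nu}J_L^{\mu\nu}J_R^{\nu\mu},\quad
{\cal K}=\sum_{\mu,\nu}J_L^{\mu\nu}J_R^{\mu\nu}.
\label{Hint}
\end{equation}
Thus $x$ couples the antisymmetric currents and $y$ the symmetric ones. They are proportional to $g_1-g_2$ and $g_1+g_2$ of Ref.~\cite{IK}. We write $x(l),y(l)$ for the couplings at energy $e^{-l}$. At $\delta=0$ one has $x=y\simeq-1/l$.

We need $y-x$ to first order in $\delta$. Write
$$
K_j=\frac{1+P_j}{N+1}+\left[K_j-\frac{1+P_j}{N+1}\right].
$$
The first term only shifts and rescales the ULS Hamiltonian. The bracket belongs to the irreducible SU($N$) multiplet with highest component $E_j^{1N}E_{j+1}^{1N}$, which is the ${\bf 27}$ for $N=3$. At level one, $(J_L^{1N})^2$ and $(J_R^{1N})^2$ are null. So there is just one field of dimension at most two with this weight and zero momentum, and
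\begin{equation}
E_j^{1N}E_{j+1}^{1N}\simeq W(l)\,J_L^{1N}J_R^{1N},
\label{Wdef}
\end{equation}
where the product of currents is renormalized at energy $e^{-l}$. By SU($N$) covariance the bracket becomes $W(l)[{\cal K}-{\cal P}/(N+1)]$. Comparison with (\ref{Hint}) gives
\begin{equation}
\left.\frac{\partial (y-x)}{\partial\delta}\right|_{\delta=0}=-\frac{N^2}{2\pi^2}\,W(l).
\label{ymx}
\end{equation}

To find $W$, take two $N\overline N$ pairs of spinons, each with the weight opposite to that of $E^{1N}$, and form the ratio
\begin{equation}
{\cal W}=\frac{\langle0|E_1^{1N}E_2^{1N}|\beta_1,\beta_2,\beta_3,\beta_4\rangle}
{\langle0|E_1^{1N}|\beta_1,\beta_2\rangle\,\langle0|E_1^{1N}|\beta_3,\beta_4\rangle},
\qquad \beta_{1,2}=l+O(1),\quad\beta_{3,4}=-l+O(1).
\label{ratio}
\end{equation}
The pairs have opposite chiralities and energies of order $e^{-l}$. As $l\to\infty$ the running coupling vanishes. The matrix element of $J_L^{1N}J_R^{1N}$ then factorizes into the two current matrix elements that form the denominator. Therefore ${\cal W}/W(l)\to1$.

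We evaluate ${\cal W}$ in the $U_q(\widehat{sl}_N)$ deformation of the ULS chain, with $q=e^{-\eta}$, and let $\eta\to0$ at fixed rapidities. We use the vertex operator method \cite{JM,DO} in Koyama's bosonization (Ref.~\cite{Ko}, Theorems 3.3 and 3.4 and Sec.~4.2). His formulas are stated for $q<0$, but they involve only integer powers of $q$ and hold for either sign. We take $q>0$, for which the limit is (\ref{H}) with $\delta=0$ and no change of basis is needed.

The facts we need are the following. Let $\omega_r$ be the fundamental weights. For $r=1,N-1$ and $e=\pm1$ there are operators $V_r^e(w)$ of weight $e\omega_r$, each a single exponential of free bosons. Put
$$
\Phi^*=V_1^{+}(q),\qquad\Phi=V_{N-1}^{+}(q^{N+1}),\qquad\Psi_j=V_{r_j}^{-}(q^{N+1}e^{i\phi_j}),
$$
with $r_1=r_3=1$ and $r_2=r_4=N-1$. Up to normalization factors, $E_1^{1N}$ is represented by $\Phi^*\Phi$, the product $E_1^{1N}E_2^{1N}$ by $\Phi^*\Phi^*\Phi\Phi$, and the creation of a spinon by $\Psi_j$. There is one factor per site and one per spinon, so they cancel in (\ref{ratio}):
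\begin{equation}
{\cal W}=\frac{\langle\Phi^*\Phi^*\Phi\Phi\,\Psi_1\Psi_2\Psi_3\Psi_4\rangle}
{\langle\Phi^*\Phi\,\Psi_1\Psi_2\rangle\,\langle\Phi^*\Phi\,\Psi_3\Psi_4\rangle}.
\label{trace}
\end{equation}
Here $\langle\cdots\rangle$ is the normalized trace over a level-one module with the weight $q^{-2\rho}$, where $\rho$ is the affine Weyl vector. It assigns the weight $p^n$ to an oscillator of level $n$, with
$$
p=q^{2N}=e^{-\tau},\qquad \tau=2N\eta.
$$
The components in (\ref{trace}) require no screening integrals, which is why the calculation can be done in closed form.

By Wick's theorem, an operator $V_r^e(w)$ standing to the left of $V_s^{e'}(uw)$ contributes to the oscillator trace the factor
\begin{equation}
\exp\left[-ee'\sum_{n\ge1}\frac{f_{rs}(n\eta)}{n}\,q^{(e+e')n/2}\,\frac{u^n+p^nu^{-n}}{1-p^n}\right],
\label{wick}
\end{equation}
where
$$
f_{11}(t)=f_{N-1,N-1}(t)=\frac{\sinh(N-1)t}{\sinh Nt},\qquad
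f_{1,N-1}(t)=f_{N-1,1}(t)=\frac{\sinh t}{\sinh Nt}.
$$
The phase acquired by exchanging $\Psi_j$ and $\Phi$ is the spinon momentum. Its oscillator part is $2\sum_n n^{-1}f_{N-1,r_j}(n\eta)\sin n\phi_j$. If we set
$$
\phi_j=\frac{\tau\beta_j}{2\pi},
$$
its $\beta_j$-derivative tends to $\sin(\pi/N)/[\cosh\beta_j+\cos(\pi r_j/N)]$. So $\beta_j$ is the rapidity in (\ref{disp}).

Divide the numerator of (\ref{trace}) into two groups, $\Phi^*\Phi\Psi_1\Psi_2$ and $\Phi^*\Phi\Psi_3\Psi_4$. Self-contractions and contractions within a group cancel against the denominator. Sixteen contractions between the groups remain, together with the zero modes. To evaluate them we use
\begin{equation}
\sinh rt\,\cosh(Nt+w)+\sinh(N-r)t\,\cosh w=\sinh Nt\,\cosh(rt+w)
\label{hyp}
\end{equation}
and the following properties of $(z;p)=\prod_{n\ge0}(1-zp^n)$:
$$
\ln(z;p)=-\sum_{n\ge1}\frac{z^n}{n(1-p^n)},\qquad
(p^{\alpha};p)\simeq\frac{\sqrt{2\pi}}{\Gamma(\alpha)}\,\tau^{\frac12-\alpha}\,e^{-\pi^2/6\tau}\quad(\tau\to0).
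$$
In the sums below, $t=n\eta$.

(i) The contractions $\Phi^*\Phi^*$ and $\Phi\Phi$ have $u=1$, and the two contractions $\Phi^*\Phi$ have $u=q^N$. By (\ref{hyp}) with $r=N-1$ and $w=0$, their product is
\begin{equation}
\exp\left[-2\sum_n\frac{e^{-t}\cosh(N-1)t}{n\sinh Nt}\right]=(q^2;p)^2(p;p)^2
\simeq\frac{4\pi^2}{\Gamma(1/N)^2}\,\tau^{-2/N}e^{-2\pi^2/3\tau}.
\label{c1}
\end{equation}

(ii) Each $\Psi_j$ is contracted with one $\Phi$ ($u=e^{i\phi_j}$) and one $\Phi^*$ ($u=q^Ne^{i\phi_j}$). By (\ref{hyp}) with $w=in\phi_j$, this gives
\begin{equation}
\frac{1}{(q^{N-r_j}e^{i\phi_j};p)\,(q^{N+r_j}e^{-i\phi_j};p)}
\simeq\frac{e^{\pi^2/3\tau}}{2\cosh\left(\frac{\beta_j}{2}-\frac{i\pi r_j}{2N}\right)}.
\label{c2}
\end{equation}
For large $l$ the phases of the four factors cancel. Their product becomes $\exp(4\pi^2/3\tau-\frac12\sum_j|\beta_j|)$.

(iii) Let $i\in\{1,2\}$ and $j\in\{3,4\}$, and put $f=f_{r_ir_j}$, $\beta=\beta_i-\beta_j>0$ and $\phi=\tau\beta/2\pi$. The logarithm of the contraction $\Psi_i\Psi_j$ is
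$$
-\sum_n\frac{e^tf(t)}{n}\left[\coth Nt\,\cos n\phi-i\sin n\phi\right].
$$
Define $F_1$ and $F_2$ by
$$
e^tf(t)\coth Nt=f(0)\,\frac{1+t}{Nt}+tF_1(t),\qquad e^tf(t)=f(0)+tF_2(t).
$$
Both are smooth and of bounded variation on $[0,\infty)$, and both vanish at infinity. As $\eta\to0$ their contributions become Fourier integrals of $F_1$ and $F_2$ at frequency $N\beta/\pi$, which are $O(1/\beta)$. The remaining sums are elementary:
$$
\sum_n\frac{\cos n\phi}{n^2}=\frac{\pi^2}{6}-\frac{\pi\phi}{2}+\frac{\phi^2}{4},\qquad
\sum_n\frac{e^{in\phi}}{n}=-\ln\phi+\frac{i\pi}{2}+O(\phi).
$$
The logarithm of the contraction is therefore
\begin{equation}
f(0)\left[-\frac{\pi^2}{3\tau}+\frac\beta2+\frac1N\ln\frac{\tau\beta}{2\pi}+\frac{i\pi}{2}\right]+O(1/\beta).
\label{c3}
\end{equation}
Since $f_{11}(0)+f_{1,N-1}(0)=1$ and $\beta=2l+O(1)$, the four such contractions multiply to
$$
-\left(\frac{\tau l}{\pi}\right)^{2/N}\exp\Big(-\frac{2\pi^2}{3\tau}+\frac12\sum_j|\beta_j|\Big)\,[1+O(1/l)].
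$$

(iv) The zero mode of each operator consists of a shift of the weight lattice, a sign, and powers of $q$ and $w$. In a neutral group $\Phi^*\Phi\Psi_1\Psi_2$, the shifts and signs multiply to a constant on the module, because the only non-constant sign, $(-1)^{(N-1)\partial_{\omega_1}}$, occurs four times.

Each zero-mode trace is then a sum $\sum_{\bf n}\exp(-\tau{\bf n}^2/2+{\bf n}\cdot{\bf u})$ over a coset of the root lattice, with ${\bf u}=O(\tau)$. By Poisson summation, the ratio of any two such sums tends to one. The leftover powers of $q$ and $w$ also tend to one.

Only a reordering sign survives. At $q=1$ the zero modes of $\Phi$ and $\Phi^*$ anticommute (Ref.~\cite{Ko}, Proposition 3.5), so that of $\Phi^*\Phi^*\Phi\Phi$ is minus that of $(\Phi^*\Phi)^2$. The zero mode of a spinon pair is proportional to the inverse of that of $\Phi^*\Phi$ and commutes with it. The zero modes thus contribute $-1$ to ${\cal W}$.

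In the product of (i)--(iv), all dependence on $\tau$ and all exponentials of rapidities cancel. We obtain
\begin{equation}
W(l)=\frac{4\pi^2}{\Gamma(1/N)^2}\left(\frac{l}{\pi}\right)^{2/N}[1+o(1)].
\label{W}
\end{equation}

\setcounter{equation}{0}
\section{Two-loop flow of the marginal couplings}
\label{sec:rg}

To get the prefactor of the gap we must know the RG time, which is of order $\delta^{-\sigma}$, with an absolute error $o(1)$. This requires the cubic terms of the beta functions. General formulas for these are available \cite{GLM,SS}, but a symmetry argument gives them directly in a convenient form.

Charge conjugation of the right movers, $J_R^{\mu\nu}\to-J_R^{\nu\mu}$, preserves the current algebra and sends $y$ to $-y$. We use a scheme that respects this map and SU($N$). The lines $y=0$ and $y=\pm x$ are then invariant, and with a dot for $d/dl$,
$$
\dot x=ax^2+by^2+b_1x^3+b_2xy^2+O(4),\qquad
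\dot y=xy+b_3x^2y+b_4y^3+O(4).
$$
Here $O(n)$ denotes terms of degree at least $n$ in $(x,y)$. The one-loop coefficients \cite{IK} are
$$
a=\frac12-\frac1N,\qquad b=\frac12+\frac1N=\frac{1}{2\sigma}.
$$

An isotropic current coupling at level $k$, for a group with dual Coxeter number $h^\vee$, obeys \cite{Ku,GLM}
\begin{equation}
\dot g=g^2-\frac{k}{h^\vee}\,g^3+O(g^4).
\label{iso}
\end{equation}
On the line $y=x$ this applies to SU($N$)$_1$ with $g=x$, so $b_1+b_2=b_3+b_4=-1/N$. On the line $y=0$ it applies to SO($N$)$_2$ with $g=ax$ and $k/h^\vee=2/(N-2)$, so $b_1=-a/N$. For $N=2$ this line consists of fixed points, and the same value $b_1=0$ results. It follows that $b_2=-b/N$.

Now take $x+b_4(y^2-x^2)$ as the new $x$. This preserves the three invariant lines, leaves $b_1$ and $b_2$ unchanged, and replaces $(b_3,b_4)$ by $(-1/N,0)$. It changes $y-x$ only by a factor $1+O(1/l)$ along the ULS line, so (\ref{ymx}) and (\ref{W}) remain valid. The flow becomes
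\begin{equation}
\dot x=(ax^2+by^2)\left(1-\frac xN\right)+O(4),\qquad
\dot y=xy\left(1-\frac xN\right)+O(4).
\label{rg}
\end{equation}
The two-loop terms therefore change only the speed along the one-loop trajectories.

We always have $y<0$. Introduce
\begin{equation}
C=(y^2-x^2)\,|y|^{-2a},\qquad\zeta=\frac{x}{|y|},\qquad\mbox{so that}\quad
|y|=\left(\frac{C}{1-\zeta^2}\right)^{\sigma}.
\label{C}
\end{equation}
Because the three lines are invariant, $\dot y$ is divisible by $y$, the derivative of $y^2-x^2$ by $y^2-x^2$, and $y\dot x-x\dot y$ by $y(y^2-x^2)$. Hence (\ref{rg}) implies
\begin{equation}
\frac{d\ln C}{dl}=Q(x,y),\qquad
\dot\zeta=b\,|y|\,(1-\zeta^2)\left[1-\frac xN+O(2)\right],
\label{flow}
\end{equation}
where $Q=O(3)$ is smooth.

On the ULS line $C=0$, and (\ref{ymx}) gives $\partial_\delta C=(N/\pi)^2\,W(l)\,|y|^{2/N}$. Inserting (\ref{W}) and $|y|\simeq1/l$, we find
\begin{equation}
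c_N\equiv\lim_{l\to\infty}\left.\frac{\partial C}{\partial\delta}\right|_{\delta=0}
=\frac{4}{\pi^{2/N}\,\Gamma(1+1/N)^2}.
\label{cN}
\end{equation}

Let $\delta>0$, so that $C>0$ and $|x|<|y|$. By (\ref{flow}), $\zeta$ increases from near $-1$ to near $+1$. The trajectory comes in along $x=y$, passes the origin at a distance of order $\delta^\sigma$, and leaves along $x=-y$.

Fix a small number $\lambda>0$. Let $l_{\rm in}$ and $l_{\rm out}$ be the scales at which $|y|=\lambda$ on the way in and on the way out. We take $\delta\to0$ first and $\lambda\to0$ afterwards. Let $C_0$ be the value of $C$ at $\zeta=0$. Equations (\ref{C}) and (\ref{flow}) show that, for integrals starting at $\zeta=0$,
\begin{equation}
\int|y|^n\,dl=O(|y|^{n-1})\quad(n>1),\qquad C=C_0\,[1+O(y^2)].
\label{est}
\end{equation}
Indeed, the first estimate holds as long as $C/C_0$ stays between $1/2$ and $2$. With $n=3$ it gives the second, which keeps $C/C_0$ in that range for $|y|\le\lambda$.

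We first relate $C_0$ to $\delta$. A relative error $o(\delta^\sigma)$ is needed here. The couplings at a fixed scale are smooth in $\delta$, so $C(l_{\rm in})=\delta\,[1+O(\delta)]\,\partial_\delta C$, with the derivative taken on the ULS line at $|y|=\lambda$. Along that line, $\ln\partial_\delta C$ also changes at the rate $Q$. Therefore
$$
\ln\frac{C_0}{c_N\delta}=\int_{\rm traj}Q\,dl-\int_{\rm ULS}Q\,dl+O(\delta).
$$
Both integrals start at $|y|=\lambda$. The first ends at $\zeta=0$ and the second at $y=0$.

The region $|y|<2C_0^\sigma$ contributes $O(\delta^{2\sigma})=O(\delta)$ to each integral. Outside it we use $|y|$ as the integration variable. The two integrands then differ by $O(|y|(1-\zeta^2))=O(\delta\,|y|^{-2/N})$, whose integral is at most $O(\delta\ln\delta)$. Thus
\begin{equation}
C_0^{-\sigma}=(c_N\delta)^{-\sigma}+O(\delta^{1-\sigma}\ln\delta).
\label{C0}
\end{equation}

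Next we compute the RG time. Since $d\ln|y|/dl=x+O(2)$, the two-loop term in (\ref{flow}) is a total derivative. Using (\ref{C}) and (\ref{est}), we get
\begin{equation}
dl-\frac1N\,d\ln|y|=2\sigma\,C_0^{-\sigma}(1-\zeta^2)^{\sigma-1}d\zeta+O(y^2)\,dl.
\label{time}
\end{equation}
Integrate from $l_{\rm in}$ to $l_{\rm out}$. The logarithm drops out because $|y|=\lambda$ at both ends, and the last term gives $O(\lambda)$. The $\zeta$ integral over the whole interval $(-1,1)$ is
$$
2\sqrt\pi\,\frac{\Gamma(1+\sigma)}{\Gamma(\frac12+\sigma)}\,C_0^{-\sigma}=A_N\,\delta^{-\sigma}+o(1),
$$
by (\ref{cN}) and (\ref{C0}). Each of the two omitted end intervals contributes $1/\lambda+O(\lambda)+o(1)$. Hence
\begin{equation}
l_{\rm out}-l_{\rm in}=A_N\,\delta^{-\sigma}-\frac2\lambda+O(\lambda)+o(1).
\label{passage}
\end{equation}

For the isotropic SU($N$)$_1$ flow (\ref{iso}), define the RG invariant energy $\Lambda_\pm$ for $g>0$ and $g<0$, respectively, by the same formula
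\begin{equation}
\ln\Lambda_\pm=-l-\frac1g+\frac1N\ln|g|+O(g).
\label{Lambda}
\end{equation}
At $l_{\rm in}$ the couplings differ by $O(\delta)$ from the isotropic value $g=-\lambda$ of the ULS chain, whose scale we call $\Lambda_-$. At $l_{\rm out}$, after conjugation of the right movers, they differ by $O(\delta)$ from $g=+\lambda$. The latter theory is the massive sector of the SU($N$) chiral Gross-Neveu model \cite{enl}, whose scale we call $\Lambda_+$. At fixed $\lambda$ its gap is a fixed multiple of $e^{-l_{\rm out}}$, so the remaining $O(\delta)$ anisotropy has no effect in the limit.

Inserting (\ref{passage}) in (\ref{Lambda}), the terms $1/\lambda$ and $\ln\lambda$ cancel. Letting $\lambda\to0$, we obtain
\begin{equation}
\Lambda_+=\Lambda_-\exp\left(-A_N\,\delta^{-\sigma}\right)[1+o(1)].
\label{LL}
\end{equation}

\setcounter{equation}{0}
\section{The mass gap and the massless phase}
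\label{sec:gap}

The Gross-Neveu model has kinks in the antisymmetric representations of rank $n=1,\ldots,N-1$, with masses $m\sin(\pi n/N)/\sin(\pi/N)$ \cite{GN}. It remains to relate $\Lambda_+$ to $m$ and $\Lambda_-$ to the lattice Hamiltonian. We do both at once by computing one observable for either sign $s=\pm1$ of $g$. The case $s=+1$ is the Gross-Neveu model and $s=-1$ is the ULS chain.

Apply a field that favors color 1 and lowers the energy of a fundamental kink or spinon of that color by $h$. In the Gross-Neveu model, kinks fill the interval $|\beta|<B$, and their dressed energy $\epsilon$ satisfies \cite{FNN}
\begin{equation}
R*\epsilon=m\cosh\beta-h,\qquad\epsilon(\pm B)=0,\qquad
R(\omega)=e^{\pi|\omega|/N}\,\frac{\sinh[\pi(1-1/N)\omega]}{\sinh\pi\omega}.
\label{R}
\end{equation}
Here $R(\omega)$ is the Fourier symbol of the integral operator, including its identity part, and the convolution runs over the filled region.

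In the ULS chain, the nested Bethe equations \cite{ULS} have the matrix symbol $e^{-\pi|\omega|/N}[2\cosh(\pi\omega/N)-I]$, where $I$ is the incidence matrix of the SU($N$) Dynkin diagram. The $(1,1)$ element of its inverse is the same function $R$. The field creates holes only in the first sea, in the region $|\beta|>B$. Their dressed energy satisfies (\ref{R}) on that region, with $\varepsilon(\beta)$ of (\ref{disp}) in place of $m\cosh\beta$.

Both models are weakly coupled as $B\to\infty$. At a distance $w$ inside the filled region from its edge, the bare energy is then $M_se^{sB}e^{-w}$, where
\begin{equation}
M_+=\frac m2,\qquad M_-=2v\sin\frac\pi N.
\label{M}
\end{equation}
The two edge problems become the same half-line equation. The condition $\epsilon(B)=0$ therefore gives
\begin{equation}
sB=\ln(h/M_s)+D_0+o(1),
\label{Bh}
\end{equation}
with $D_0$ independent of $s$.

Our observable is the Luttinger parameter $\kappa$ of the U(1) mode coupled to $h$, normalized to one at the WZW point. By the dressed charge formula \cite{KBI}, it is proportional to $Z(B)^2$, where
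\begin{equation}
R^{s}*Z=1\qquad\mbox{on }|\beta|<B.
\label{Z}
\end{equation}
The symbol is $R^{-1}$ for the chain because the interval $|\beta|<B$ holds the roots of the first sea, the other seas having been eliminated. Define $g_h$ by $\kappa^{-1/2}=1+g_h/2N$. In the Appendix we show that
\begin{equation}
g_h=\frac sB+\frac{\ln B}{NB^2}+\frac{D_1}{B^2}+O\left(\frac{\ln^2B}{B^3}\right),
\label{gh}
\end{equation}
with $D_1$ independent of $s$. Together with (\ref{Bh}), this gives
\begin{equation}
-\frac1{g_h}+\frac1N\ln|g_h|=\ln\frac{M_s}{h}+D_1-D_0+o(1).
\label{ba}
\end{equation}

We now compute the same quantity by the RG. For the normalized U(1) densities, the Hamiltonian density with $x=y=g$ is $\pi v[\rho_L^2+\rho_R^2+(2g/N)\rho_L\rho_R]$, so $\kappa=1-g/N+O(g^2)$. Perturbation theory thus gives $g_h=g+D_2g^2+O(g^3)$, where $g$ is taken at $e^{-l}=h$. As a Taylor coefficient, $D_2$ does not depend on the sign of $g$. By (\ref{Lambda}), the left side of (\ref{ba}) equals $\ln(\Lambda_s/h)+D_2+o(1)$. It follows that
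\begin{equation}
\frac{M_+}{\Lambda_+}=\frac{M_-}{\Lambda_-},\qquad\mbox{that is,}\qquad
m=4v\sin\frac\pi N\;\frac{\Lambda_+}{\Lambda_-}.
\label{mL}
\end{equation}
With (\ref{LL}) and $v=2\pi/N$, this is the main result (\ref{main}). Some values of the constants are listed in Table~\ref{tab}.

To identify the gap we must know which kink states occur in the chain. On a ring with $L$ divisible by $N$, the WZW model has sectors $r=0,\ldots,N-1$ with momentum $2\pi r/N$. Their left and right $N$-alities are $r$ and $-r$. Conjugation of the right movers turns these into $r$ and $r$. Sector $r$ therefore consists of the Gross-Neveu states of total $N$-ality $2r$ modulo $N$.

For odd $N$ every $N$-ality occurs once. The ground state is unique, single kinks are allowed, and the gap is $m$. For even $N$ the sectors $r=0$ and $N/2$ give two dimerized ground states, and $m$ is the energy of a domain wall between them. This even-odd pattern agrees with that of the O($N$) matrix product states \cite{TZX}.

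For $N=3$ the kinks are two spin triplets at momenta $\pm2\pi/3$, consistent with the two minima of the magnon band found numerically \cite{GJS,BB}. Using $\cos\theta\to1/\sqrt2$ and
$$
\delta^{-3/5}=[2(\pi/4-\theta)]^{-3/5}+O(\delta^{2/5})
$$
in (\ref{main}), we arrive at (\ref{spin1}).

Finally, let $\delta<0$ and $N\ge3$. The lowest excited levels form $N\otimes\overline N$, with energies
$$
{\cal E}_j-{\cal E}_0=\frac{2\pi v}{L}\left[1-\frac1N+\frac{d_j+o(1)}{\ln L}\right].
$$
Itoi and Kato found one set of coefficients $d_j$ for $\delta=0$ and another for fixed $\delta<0$. The constant (\ref{cN}) determines the crossover between them.

Take $\delta\to0^-$ and $L\to\infty$ with $|\delta|^\sigma\ln L$ fixed, and put $z=x/y>1$. Now $x$ and $y$ are $O(1/l)$ along the whole flow, so (\ref{flow}) gives $C/(c_N\delta)\to1$. To leading order, integration up to $l=\ln L$ yields
\begin{equation}
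|c_N\delta|^{\sigma}\ln L=S(z)\equiv2\sigma\int_1^z(u^2-1)^{\sigma-1}du,\qquad
y\ln L=-\frac{S(z)}{(z^2-1)^\sigma}.
\label{cross}
\end{equation}

Only the zero modes of the currents contribute to the first-order level shifts. Normalize the generators by ${\rm Tr}\,T^AT^B=\delta^{AB}/2$, and let $\Sigma_{\rm a}$ and $\Sigma$ be the sums of $2T_L^AT_R^A$ over the antisymmetric generators and over all generators. By (\ref{Hint}), the shift is $[(x-y)\Sigma_{\rm a}+y\Sigma]/N$ in units of $2\pi v/L$. On the symmetric traceless, antisymmetric and singlet states, $(\Sigma_{\rm a},\Sigma)$ takes the values
$$
\left(\frac12,\frac1N\right),\qquad\left(-\frac12,\frac1N\right),\qquad\left(\frac{1-N}{2},\frac{1-N^2}{N}\right).
$$
In the same order,
\begin{equation}
d_j=\frac{S(z)}{N(z^2-1)^\sigma}\times
\left\{-\frac{z-1}{2}-\frac1N,\quad\frac{z-1}{2}-\frac1N,\quad(N-1)\left(\frac{z-1}{2}+\frac{N+1}{N}\right)\right\}.
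\label{dj}
\end{equation}
For $N=3$ these states are the quintet, triplet and singlet. Their coefficients run from $(-\frac19,-\frac19,\frac89)$ at $z=1$ to $(-1,1,2)$ at $z=\infty$, which are the two sets of Ref.~\cite{IK}.

\setcounter{equation}{0}
\section{Discussion and open problems}
\label{sec:disc}

We have determined the constant $c$ in (\ref{IKgap}) and the prefactor, and shown that the prefactor contains no power of $\pi/4-\theta$. The calculation passes four checks.

First, for $N=2$ the chain (\ref{H}) is the XXZ chain with exchange $J=2(1-\delta)$ and anisotropy $\cosh\chi=(1+\delta)/(1-\delta)$. Its exact spinon mass tends to $2\pi Je^{-\pi^2/2\chi}$ \cite{XXZ}. With $\chi\simeq2\sqrt\delta$ this is $4\pi\exp(-\pi^2/4\sqrt\delta)$, in agreement with both constants in (\ref{main}). The XXZ gap was not used in the derivation.

Second, the form factor produces the power $l^{2/N}$ in (\ref{W}) for every $N$. This is the power that the one-loop RG requires for the limit (\ref{cN}) to exist.

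Third, the Bethe ansatz produces the term $\ln B/NB^2$ in (\ref{gh}). It reproduces the two-loop coefficient $1/N$ taken from (\ref{iso}).

Fourth, free lattice fermions with $k_F=\pi/N$, which give the mean field theory of the ULS chain, yield $W=4\sin^2(\pi/N)$. At large $N$ this agrees with (\ref{W}) in sign and magnitude, both being $4\pi^2/N^2$.

Two problems remain open. We have not computed the term of order $\delta^2$ in $C_0$, which needs second-order perturbation theory around the ULS chain. It changes the spin-1 gap by a relative amount of order $(\pi/4-\theta)^{2/5}$, so numerical tests of (\ref{spin1}) should allow for such a term. The other problem is a mathematically rigorous derivation of the essential singularity from the lattice Hamiltonian.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section{}

We derive (\ref{gh}) by the Wiener-Hopf method for a finite interval \cite{JNW,FNN}. Factorize $R(\omega)=1/[G(\omega)G(-\omega)]$, where $G$ is analytic and nonzero in the upper half plane:
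\begin{equation}
G(i\xi)=\left(1-\frac1N\right)^{-1/2}\frac{\Gamma(1+\xi-\xi/N)}{\Gamma(1+\xi)}\,
\exp\left(\frac\xi N\ln\xi+d_0\,\xi\right).
\label{G}
\end{equation}
The real constant $d_0$ is fixed by $G(\infty)=1$.

Extend $Z$ by zero outside $[-B,B]$. The Fourier transform of (\ref{Z}) is
$$
R^s(\omega)\widetilde Z(\omega)=e^{i\omega B}X(\omega)+e^{-i\omega B}X(-\omega),\qquad
X(\omega)=\frac{1}{i\omega}+\int_0^\infty e^{i\omega w}\,(R^s*Z)(B+w)\,dw.
$$
The function $U=i\omega\,G^sX$ is analytic in the upper half plane, and $U(0)=G(0)^s$. Since $R^s*Z$ jumps by $-Z(B)$ at the edge, $U(\infty)=Z(B)$.

Multiply the equation by $i\omega e^{-i\omega B}G^s(\omega)$. Its left side becomes analytic in the lower half plane. Projecting on the upper half plane gives
$$
U(\omega)=U(\infty)-\int_{-\infty}^{\infty}\frac{d\omega'}{2\pi i}\,
\frac{e^{2iB\omega'}}{\omega'+\omega}\,\left[R(\omega')G(\omega')^2\right]^{-s}U(\omega').
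$$
We wrap the contour around the positive imaginary axis. Up to terms exponentially small in $B$, only a neighborhood of the origin contributes:
\begin{equation}
U(i\xi)=U(\infty)-\int_0^{1/2}\frac{e^{-2B\xi'}\,\varrho(\xi')\,U(i\xi')}{\xi+\xi'}\,d\xi',\qquad
\varrho(\xi)=\frac1\pi\,{\rm Im}\,[RG^2]^{-s}(i\xi+0).
\label{WH}
\end{equation}
From (\ref{R}) and (\ref{G}),
$$
\varrho(\xi)=-\frac{s\,\xi}{N}+\frac{\xi^2}{N}\left(\frac2N\ln\xi+d_1\right)+O(\xi^3\ln^2\xi),
$$
with $d_1$ independent of $s$.

Now iterate (\ref{WH}) and set $\xi=0$. Each iteration gains a factor $1/B$. The first contributes to $U(0)/U(\infty)$ the amount
$$
\frac{s}{2NB}+\frac{1}{4NB^2}\left[\frac2N\left(\ln2B-\Gamma'(2)\right)-d_1\right]+O\left(\frac{\ln^2B}{B^3}\right).
$$
The leading part of the second is
$$
\frac{1}{N^2}\int_0^\infty\!\!\int_0^\infty e^{-2B(\xi+\xi')}\frac{\xi'}{\xi+\xi'}\,d\xi\,d\xi'=\frac{1}{8N^2B^2}.
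$$
In particular $Z(B)\to G(0)^s$ as $B\to\infty$, so $\kappa^{-1/2}=U(0)/U(\infty)$. Hence
\begin{equation}
\kappa^{-1/2}=1+\frac{s}{2NB}+\frac{\ln B}{2N^2B^2}+\frac{D_1}{2NB^2}+O\left(\frac{\ln^2B}{B^3}\right),
\end{equation}
where $D_1$ does not depend on $s$. This is (\ref{gh}).

\begin{table}
\caption{Constants in the mass formula (\protect\ref{main})}
\begin{tabular}{cccc}
$N$ & $\sigma$ & $A_N$ & $(8\pi/N)\sin(\pi/N)$\\ \hline
2 & $1/2$ & $\pi^2/4$ & $4\pi$\\
3 & $3/5$ & $1.99986$ & $4\pi/\sqrt3$\\
4 & $2/3$ & $1.7587$ & $\sqrt2\,\pi$\\
\end{tabular}
\label{tab}
\end{table}

\end{document}
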